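\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\lag}{\mathcal{L}}
\newcommand{\ep}{\epsilon}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\ombar}{\overline{\omega}}
\newcommand{\Cc}{C_c^\infty}
\newcommand{\WF}{{}^2\mathrm{WF}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}

\title{Second microlocal propagation on invariant tori by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Vasy and Wunsch that the second wavefront set of a quasimode on an invariant torus of an integrable system is preserved by two flows. After a rescaling of the actions, both flows come from a single estimate of Egorov type in the ordinary semiclassical calculus, read at two different times. Neither a second microlocal composition theorem nor a positive commutator is needed. The argument also removes the loss of $h^{1/2}$ in the original statement of the secondary propagation.
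\end{abstract}
\maketitle

\section{Introduction}

\subsection{Two flows on an invariant torus}
The second wavefront set of a family $u=u_h$ records where, and in which normal directions, $u$ fails to be a Lagrangian distribution with respect to $\lag\subset T^*X$. Suppose that $\lag$ is an invariant torus of a completely integrable Hamiltonian $p$, and that $u$ is a quasimode of a quantization of $p$. Vasy and Wunsch \cite[Theorem 5.1]{VW} proved that the part of this set lying in the spherical normal bundle $SN(\lag)$ is invariant under the Hamilton flow, and also under a second flow determined by the Hessian of $p$ in the action variables. This accounts for the spreading of Lagrangian regularity found earlier by Wunsch \cite{W1}; see \cite{VWe}.

Their proof begins with the construction of a second microlocal calculus, in the spirit of Bony \cite{Bony}. A positive commutator argument in this calculus gives the first flow. The second flow requires another such argument, a global Weyl quantization of second microlocal symbols, and an examination of every term in the expansion of the commutator. Kadakia \cite{K} has obtained a counterpart for linear coisotropic submanifolds of $T^*\TT^n$, again by building a calculus.

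\subsection{A proof by rescaling}
We work at one distance $\rho$ from $\lag$ at a time. Once the actions are divided by $\rho$, the problem is an ordinary semiclassical one, with parameter $\ep=h/\rho$, and the angles move with velocity
$$
\rho^{-1}\nabla p(\rho\eta)=\rho^{-1}\nabla p(0)+p''(0)\eta+O(\rho).
$$
The first term is large. However, it generates translations of the torus, which are quantized exactly and change no symbol seminorm, so it does not affect the constants in Egorov's theorem. Times of order $\rho$ then give the first flow. Times of order one give the second, since the large term merely moves points within orbit closures of the first. Proposition~\ref{prop:transport} and the proof of Theorem~\ref{thm:main} make this precise.

From \cite{VW} we need only definitions. The results we quote are the standard semiclassical calculus \cite{Z} and the quantization of action-angle coordinates by Hitrik and Sj\"ostrand \cite{HS}, which is an input to \cite{VW} as well.

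Several of the ideas are borrowed. The use of the first flow to obtain regularity on a whole orbit closure comes from \cite{VW}. Proposition~\ref{prop:transport} adapts the usual proof of Egorov's theorem; for long-time versions, including integrable ones, see Bouzouina and Robert \cite{BR}. Giving each frequency shell its own semiclassical parameter and time scale is familiar from dispersive equations \cite{BGT}. Propagation governed by the Hessian also appears, for two-microlocal measures, in the work of Anantharaman, Fermanian-Kammerer and Maci\`a \cite{AM,AFM}.

\section{The Second Wavefront Set}\label{sec:wf}

Let $\TT^n=\RR^n/2\pi\ZZ^n$. To accommodate Floquet conditions we use the spaces $L^2_\alpha=e^{i\alpha\cdot\theta}L^2(\TT^n)$, where $\alpha\in[0,1)^n$ may depend on $h$. We write $\|\cdot\|$ for the norm, and $\|\cdot\|_{-N}$ for the non-semiclassical $H^{-N}$ norm. On these spaces left quantization takes the form
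$$
\Op_\ep(a)v=\sum_{\nu\in\alpha+\ZZ^n}a(\theta,\ep\nu)\,\hat v(\nu)\,e^{i\nu\cdot\theta},\qquad 0<\ep\le1.
$$
The following facts are standard \cite[Chapters 4 and 5]{Z}. They hold uniformly in $\alpha$, and uniformly for symbols $a(\theta,\eta)$, $b(\theta,\eta)$ in bounded subsets of $\Cc(T^*\TT^n)$.
\begin{enumerate}
\item[(i)] $\Op_\ep(a)=O(1)$ and $\Op_\ep(a)^*=\Op_\ep(\bar a)+O(\ep)$ in operator norm.
\item[(ii)] $\Op_\ep(a)\Op_\ep(b)=\sum_{|\gamma|<N}\frac{\ep^{|\gamma|}}{\gamma!}\Op_\ep(\partial_\eta^\gamma a\,D_\theta^\gamma b)+O(\ep^N)$.
\item[(iii)] If $|b|$ has a positive lower bound on $\supp a$, then
$$\|\Op_\ep(a)v\|\le C\|\Op_\ep(b)v\|+C_N\ep^N\|v\|.$$
Here $\Op_\ep(b)$ may be replaced by $\Op_\ep(b_1)\Op_\ep(b_2)$ with $b_1b_2=b$.
\end{enumerate}
These operators annihilate the modes $|\nu|>C/\ep$. Hence an error $\ep^N\|v\|$, with $N$ arbitrary, may be improved to $\ep^N\|v\|_{-N}$. We call errors of the latter kind \emph{negligible}.

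Throughout, $\psi,\tilde\psi\in\Cc(\RR^n\setminus0)$ denote cutoffs in $\eta$, with $\tilde\psi=1$ near $\supp\psi$. Symbols without compact support are handled as follows.
\begin{enumerate}
\item[(iv)] If $|\partial_\theta^\gamma g|\le C_\gamma(\langle\eta\rangle/\ep)^K$ for a fixed $K$ and all $\gamma$, then $\psi(\ep D)\Op_\ep((1-\tilde\psi)g)v$ is negligible.
\end{enumerate}
Indeed, this operator has matrix entries $\psi(\ep\nu')(1-\tilde\psi(\ep\nu))\hat g(\nu'-\nu,\ep\nu)$. They decay rapidly in $|\nu'-\nu|$, and vanish unless $|\nu'-\nu|\gtrsim\ep^{-1}+|\nu|+|\nu'|$.

We next recall the definitions of \cite{VW}, first for the zero section $\{I=0\}$ of $T^*\TT^n$. A symbol of order $(k,l)$ is a function
$$
g(\theta,I;h)=h^{-k}|(I,h)|^{k-l}g_0,
$$
where $g_0$ is a smooth, compactly supported function of $\theta$ and of polar coordinates in the half-space $\{(I,h):h\ge0\}$. Substitute
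\begin{equation}\label{scale}
I=\rho\eta,\qquad h=\rho\ep.
\end{equation}
Then $g=\ep^{-k}\rho^{-l}\tilde g(\theta,\eta;\ep,\rho)$, where $\tilde g=|(\eta,\ep)|^{k-l}g_0$ is smooth down to $\ep=\rho=0$ over
$$M=\TT^n\times(\RR^n\setminus0).$$
The symbol $g$ is \emph{elliptic} at $z\in M$ if $\tilde g(z;0,0)\ne0$. We identify subsets of the spherical normal bundle with conic subsets of $M$.

\begin{definition}\label{def:wf}
Let $h^{-l}v$ be bounded in some Sobolev space as $h\downarrow0$. A point $z\in M$ lies outside $\WF^{k,l}(v)$ if $\|\Op_h(g)v\|=O(1)$ for some $g$ of order $(k,l)$ that is elliptic at $z$.
\end{definition}

This defines a closed set. The standing assumption is written $v\in I^{-\infty}_{(l)}$ in \cite{VW}; it holds whenever $\|v\|=O(1)$ and $l\le0$. The test operators of \cite{VW} may also contain a residual term, which is $h^{-l}$ times a uniformly smoothing operator. Under the standing assumption this makes no difference. For a general Lagrangian $\lag$, the definition is applied locally to $v=Uu$, where $U$ is an elliptic semiclassical Fourier integral operator of order zero taking $\lag$ to the zero section (see Remark~\ref{rem:chart}).

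Fix $k,l,v$ as in the definition. We say that $a\in\Cc(M)$ is \emph{controlled} if, for some $\delta>0$,
\begin{equation}\label{control}
\int_h^\delta\big\|\ep^{-k}\rho^{-l}\Op_\ep(a)v\big\|^2\,\frac{d\rho}{\rho}=O(1)\quad\text{as }h\downarrow0,\qquad\text{where }\ep=h/\rho.
\end{equation}
Negligible errors do not affect this condition, because $|d\rho/\rho|=|d\ep/\ep|$ and, for large $N$,
$$\ep^{-k}\rho^{-l}\ep^N\|v\|_{-N}=\ep^{N+l-k}\|h^{-l}v\|_{-N}=O(\ep).$$

\begin{lemma}\label{lem:LP}
Every $a\in\Cc(M\setminus\WF^{k,l}(v))$ is controlled. Conversely, if $a$ is controlled and $a(z)\ne0$, then $z\notin\WF^{k,l}(v)$.
\end{lemma}

\begin{proof}
Let $g$ have order $(k,l)$ and put $f=\Op_h(g)v$. By (iv),
\begin{equation}\label{shell}
\psi(\ep D)f=\ep^{-k}\rho^{-l}\big(\psi(\ep D)\Op_\ep(\tilde\psi\tilde g)v+\text{negligible}\big).
\end{equation}
By Plancherel's theorem, with normalized measure on $\TT^n$,
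\begin{equation}\label{planch}
\int_0^1\|\psi(\ep D)f\|^2\,\frac{d\ep}{\ep}=\sum_\nu w_\nu|\hat f(\nu)|^2,\qquad w_\nu=\int_0^1|\psi(\ep\nu)|^2\,\frac{d\ep}{\ep}\le C.
\end{equation}

For the first assertion, a partition of unity lets us assume that $g$ is elliptic on $\supp a$ and that $\|f\|=O(1)$. Take $\psi=1$ on $\supp a$. For small $\rho$ and $\ep$, (iii) and \eqref{shell} give
$$\|\ep^{-k}\rho^{-l}\Op_\ep(a)v\|\le C\|\psi(\ep D)f\|+C\ep.$$
For $\ep$ bounded away from zero, this follows from the standing assumption. Squaring and integrating gives \eqref{control}.

For the converse, take $\psi\not\equiv0$ and $\tilde\psi$ radial and supported in a thin shell through $z$. Take $g$ elliptic at $z$, with $g_0$ of such small support that $\tilde\psi\tilde g$ is supported in $\{|a|\ge|a(z)|/2\}$ and vanishes for $\rho\ge\delta$. By (iii), \eqref{shell} and \eqref{control}, the integral \eqref{planch} is $O(1)$. Now $w_\nu$ equals a positive constant for large $|\nu|$, and the finitely many remaining coefficients $\hat f(\nu)$ are $O(1)$ by the standing assumption. Thus $\|f\|=O(1)$.
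\end{proof}

\begin{remark}\label{rem:chart}
The lemma also shows why the choice of $U$ in the definition is immaterial. Two choices differ by a Fourier integral operator $F$ preserving the zero section. Locally $F$ has phase $S(\theta,I)-\theta'\cdot I$ with $S(\theta,0)=0$. Under \eqref{scale} it becomes an $\ep$-semiclassical Fourier integral operator with generating function $S_\rho=\rho^{-1}S(\theta,\rho\eta)$. This is smooth down to $\rho=0$, where it generates the induced map $\kappa_0$ of the normal bundle. If $b=1$ near $\kappa_0^{-1}(\supp a)$ and $\rho$ is small, then $\Op_\ep(a)F(1-\Op_\ep(b))v$ is negligible by non-stationary phase; for large $\eta$ one uses $|\partial_\theta S_\rho|\gtrsim|\eta|$. As $F$ is bounded on $L^2$, the symbol $a$ is controlled for $Fv$ whenever $b$ is controlled for $v$.
\end{remark}

\section{Transport with a Large Drift}

Let $q$ and $q_1$ range over bounded subsets of $\Cc(T^*\TT^n)$, with $q$ real. Let $c_0\in\RR$ and $c\in\RR^n$ be subject only to the condition $c\cdot\partial_\theta q=0$. Write $\sH_q$ for the Hamilton vector field of $q$, and set
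\begin{equation}\label{Q}
Q=c\cdot D+c_0+\ep^{-1}\Op_\ep(q+\ep q_1),\qquad a_t=a\circ\exp\big(-t(c\cdot\partial_\theta+\sH_q)\big).
\end{equation}

\begin{proposition}\label{prop:transport}
Let $a,b\in\Cc(M)$ with $b\neq0$ on $\supp a$, and suppose that $\psi=1$ on $\supp b_t$ for $|t|\le T$. Then for every $N$ and all $|t|\le T$,
\begin{equation}\label{transport}
\|\Op_\ep(a_t)v\|\le C_N\big(\|\Op_\ep(b)v\|+|t|\,\|\psi(\ep D)Qv\|+\ep^N\|v\|\big).
\end{equation}
The constant is uniform in $\ep,\alpha,q,q_1$, and is independent of $c$ and $c_0$.
\end{proposition}

\begin{proof}
Replacing $Q$ by $-Q$ if necessary, we take $t\ge0$. The fields $c\cdot\partial_\theta$ and $\sH_q$ commute, so $a_t$ is a translate in $\theta$ of $a\circ\exp(-t\sH_q)$. It is therefore bounded in $\Cc$ independently of $c$. Put $A_t=\Op_\ep(a_t)$. We have the exact identity
\begin{equation}\label{exact}
i[c\cdot D+c_0,A_t]=\Op_\ep(c\cdot\partial_\theta a_t).
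\end{equation}
Since $\partial_ta_t+c\cdot\partial_\theta a_t+\sH_qa_t=0$, it follows from (ii) that
$$
E_t:=\partial_tA_t+i[Q,A_t]=\ep\Op_\ep(e_t)+O(\ep^{N+1}),
$$
with $e_t$ bounded in $\Cc$ and supported in $\supp a_t$, uniformly in $c$ and $c_0$.

The trigonometric sum $w=A_tv$ is smooth and solves
$$\partial_tw+iQw=E_tv+iA_tQv.$$
By (i), $Q-Q^*=O(1)$. Differentiating $\|w\|^2$ and applying Gronwall's inequality, we obtain
\begin{equation}\label{energy}
\|A_tv\|\le C\|A_0v\|+C\int_0^t\big(\|E_sv\|+\|A_sQv\|\big)\,ds.
\end{equation}

We now prove \eqref{transport} by induction on $N$, for all $a$ at once. The case $N=0$ is (i). Choose $a'\in\Cc(\{b\ne0\})$ equal to $1$ on $\supp a$. By (iii),
$$\|E_sv\|\le C\ep\|\Op_\ep(a'_s)v\|+C\ep^{N+1}\|v\|,$$
and we apply the inductive hypothesis to $a'$. The other two terms in \eqref{energy} are bounded using (iii) and $A_s=A_s\psi(\ep D)$. This gives \eqref{transport} with $N+1$ in place of $N$.
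\end{proof}

\section{Propagation on Invariant Tori}

Let $X$ be a manifold without boundary, with a fixed positive density. As in \cite{VW}, let $P$ be a properly supported semiclassical pseudodifferential operator of order zero, whose symbol is compactly supported in the fibers modulo $O(h^\infty)$. We assume:
\begin{gather}
\text{the principal symbol $p$ of $P$ is real;}\label{h1}\\
\begin{gathered}\text{its flow is completely integrable near}\\ \text{a compact invariant Lagrangian torus }\lag\subset\{p=0\};\end{gathered}\label{h2}\\
\text{the subprincipal symbol of $P$ equals a real constant $\mu$ on $\lag$.}\label{h3}
\end{gather}
Choose action-angle variables $(\theta,I)$ with $\lag=\{I=0\}$, so that $p=p(I)$. Write $\ombar=\nabla p(0)$, $(\ombar_{ij})=p''(0)$ and $\hat I=I/|I|$.

\begin{theorem}\label{thm:main}
Under \eqref{h1}--\eqref{h3}, let $\|u\|_{L^2}=O(1)$ and $\|Pu\|_{L^2}=O(h^\infty)$. For every $k\in\RR$ and $l\le0$, the set $\WF^{k,l}(u)\cap SN(\lag)$ is invariant under the flows of both
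$$
\sH_1=\sum\ombar_j\partial_{\theta_j}\qquad\text{and}\qquad\sH_2=\sum\ombar_{ij}\hat I_i\partial_{\theta_j}.
$$
\end{theorem}

This contains \cite[Theorem 5.1]{VW}, where invariance under $\sH_2$ is asserted for $l\le-1/2$.

To pass to the torus we use \cite[Proposition 2.1 and Theorem 2.4]{HS}, in the following form.\footnote{The data in \cite{HS} are taken analytic for convenience; the smooth version is the one used in \cite{VW,W2}. In that case the construction runs as follows. Local unitary quantizations whose symbols have constant argument preserve Weyl symbols modulo $O(h^2)$. On overlaps they agree modulo $O(h)$, up to constants of modulus one. These constants define a flat line bundle on $\TT^n$, whose sections form $L^2_\alpha$. Patching by a partition of unity alters each local operator by a pseudodifferential factor $1+O(h)$, and conjugation by such a factor changes $P$ by $O(h^2)$.} \emph{For a suitable $\alpha=\alpha(h)$, the canonical map $(\theta,I)$ is quantized by a Fourier integral operator $U:L^2(X)\to L^2_\alpha$ of order zero, elliptic near $\lag$, such that conjugation by $U$ preserves principal and subprincipal symbols there.}

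Cut $U$ off to a neighborhood of $\lag$ and put $v=Uu$. Then $\|v\|=O(1)$, and
\begin{equation}\label{model}
\chi(hD)\tilde Pv=O(h^\infty),\qquad\tilde P=\Op_h\big(p(I)+hp_1(\theta,I)+h^2p_2(\theta,I;h)\big).
\end{equation}
Here $\chi=1$ near $0$, the symbols $p,p_1,p_2$ have been extended so as to be bounded in $\Cc$ with $p$ real, and $p_1(\theta,0)=\mu$. Left and Weyl symbols agree to this order, because $p$ does not depend on $\theta$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W=\WF^{k,l}(v)\subset M$. For $h\le\rho\le1$, the substitution \eqref{scale} gives
$$
(h\rho)^{-1}\tilde P=\rho^{-1}(\ombar\cdot D+\mu)+\ep^{-1}\Op_\ep(q+\ep q_1),
$$
where
$$
q=\frac{p(\rho\eta)-\rho\,\ombar\cdot\eta}{\rho^2},\qquad q_1=\frac{p_1(\theta,\rho\eta)-\mu}{\rho}+\ep\,p_2(\theta,\rho\eta;h).
$$
By Taylor's theorem, $q$, $q_1$ and all their derivatives are $O(\langle\eta\rangle^2)$, uniformly in $\rho$ and $\ep$.

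Let $a\in\Cc(M\setminus W)$. Choose $b\in\Cc(M\setminus W)$ nonzero on $\supp a$, and $\psi=1$ on $\supp b$. Let $Q$ be the operator above with $q,q_1$ multiplied by $\tilde\psi$. It has the form \eqref{Q}, with $c=\ombar/\rho$ and $c_0=\mu/\rho$. Its flow fixes $\eta$, and
\begin{equation}\label{flow}
a_t(\theta,\eta)=a\big(\theta-t\rho^{-1}\nabla p(\rho\eta),\eta\big)=a\big(\theta-t\rho^{-1}\ombar-tp''(0)\eta+O(t\rho),\eta\big).
\end{equation}
For small $\rho$, (iv) and \eqref{model} give $\psi(\ep D)Qv=O(\ep^\infty)$, since $(h\rho)^{-1}\le h^{-2}$ and $h\le\ep$. Thus, for bounded $t$, Proposition~\ref{prop:transport} yields
$$
\|\Op_\ep(a_t)v\|\le C_N\big(\|\Op_\ep(b)v\|+\ep^N\big).
$$
The symbol $b$ is controlled, by Lemma~\ref{lem:LP}. The term $\ep^N$ is harmless in \eqref{control}, as $\rho^{-l}\le1$. We conclude:
\begin{itemize}
\item[$(*)$] \emph{If $t(\rho)$ is bounded, and $a_{t(\rho)}=1$ on a fixed neighborhood of $z\in M$ for all small $\rho$, then $z\notin W$.}
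\end{itemize}
Indeed, by (iii) every symbol supported in that neighborhood is controlled, and Lemma~\ref{lem:LP} applies.

Now fix $(\theta_0,\eta_0)\in M\setminus W$ and $s\in\RR$.

First take $a=1$ near $(\theta_0,\eta_0)$, and $t=s\rho$. By \eqref{flow}, $a_t=a(\theta-s\ombar+O(\rho),\eta)$, so $(*)$ gives $(\theta_0+s\ombar,\eta_0)\notin W$. This is invariance under $\sH_1$.

Let $G$ be the closure of the subgroup $\RR\ombar$ of $\TT^n$. Being closed, $W$ is invariant under $G$, and hence so is its complement. We may therefore take $a=1$ near the whole compact set $(\theta_0+G)\times\{\eta_0\}$, and $t=s$. The large term $s\rho^{-1}\ombar$ in \eqref{flow} belongs to $G$. Consequently $a_s=1$ on a fixed neighborhood of $(\theta_0+sp''(0)\eta_0,\eta_0)$ for all small $\rho$. By $(*)$ this point is not in $W$. This is invariance under $\sH_2$.
\end{proof}

\begin{remark}
The restriction $l\le-1/2$ in \cite{VW} comes from a residual term in a commutator, of order $2l+1$ where the main terms have order $2l$. No such term occurs here, because \eqref{exact} has no remainder.

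The proof also covers the quasimodes of finite order mentioned in \cite{VW}. In \eqref{transport}, the quantity $\|\psi(\ep D)\tilde Pv\|$ enters with weight $\ep^{-k}\rho^{-l}|t|/(h\rho)$. This is $O(\ep^{-k-1}\rho^{-l-1})$ for the first choice of $t$, and $O(\ep^{-k-1}\rho^{-l-2})$ for the second. By Lemma~\ref{lem:LP}, invariance under $\sH_j$ therefore requires only that $Pu\in I^{-\infty}_{(l+j)}$ and $\WF^{k+1,l+j}(Pu)=\emptyset$.
\end{remark}

\section{Further Consequences}

We have not used the real principal type theorem \cite[Theorem 4.1]{VW}. It follows from the case of Proposition~\ref{prop:transport} with no drift. Here $\lag$ is a general Lagrangian, as in \cite{VW}, and $P$ is second microlocal of order $(m,l)$. In the local model this means that $P$ is $\Op_h(g)$ plus a residual operator, with $g$ of order $(m,l)$.

\begin{theorem}
Let $P$ be such an operator, with real principal symbol. Let $u\in I^{-\infty}_{(r)}$ and $Pu=f$. Then $\WF^{k,r}(u)\setminus\WF^{k-m,r-l}(f)$ lies in the characteristic set of $P$. Moreover, $\WF^{k,r}(u)$ propagates along bicharacteristic segments that avoid $\WF^{k-m+1,r-l}(f)$.
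\end{theorem}

\begin{proof}
Away from $SN(\lag)$ this is the usual semiclassical theorem. On $SN(\lag)$ both assertions are local, so we may take $f=\Op_h(g)v$ in the model; residual terms do not contribute to the wavefront sets of $f$ in question. By \eqref{shell}, the operator $Q=\ep^{-1}\Op_\ep(\tilde\psi\tilde g)$ satisfies
$$
\psi(\ep D)Qv=\ep^{m-1}\rho^l\psi(\ep D)f+\text{negligible}.
$$
Below, $e\in\Cc(M)$ is supported off the relevant wavefront set of $f$, and $\psi=1$ on $\supp e$.

Suppose that $g$ is elliptic at $z$ and $e(z)\ne0$. For $a$ supported near $z$ and $\rho$ small, (iii) bounds $\|\Op_\ep(a)v\|$ by $C\ep^m\rho^l\|\Op_\ep(e)f\|$ and a negligible error. Lemma~\ref{lem:LP} gives the first assertion.

For the second, $Q$ has the form \eqref{Q} with $c=0$, $c_0=0$ and $q=\tilde\psi\tilde g|_{\ep=0}$. A bicharacteristic segment in $SN(\lag)$ is, up to parametrization, the projection of a Hamilton trajectory of $\tilde g|_{\ep=\rho=0}$ in $M$. Take $e=1$ near this trajectory. Take $b$ supported close to an endpoint at which $v$ is regular, and $a=1$ near that endpoint. For small $\rho$ we then have $e=1$ on each $\supp b_s$, and $a_t=1$ on a fixed neighborhood of the other endpoint. In \eqref{energy}, estimate $A_sQv$ by (iii) in terms of $\Op_\ep(e)Qv$. The same induction gives
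$$
\|\Op_\ep(a_t)v\|\le C_N\big(\|\Op_\ep(b)v\|+\ep^{m-1}\rho^l\|\Op_\ep(e)f\|+\ep^N\|v\|_{-N}\big).
$$
Multiply by $\ep^{-k}\rho^{-r}$ and apply Lemma~\ref{lem:LP}.
\end{proof}

\begin{remark}
Corollary 6.2 of \cite{VW} asserts that, on an isoenergetically nondegenerate torus, Lagrangian regularity near one point spreads to the whole torus. Its proof was withdrawn in \cite{VWe}, where the case $n=2$ is recovered from the propagation theorem. The assertion fails for $n=3$, as a variant of an example in \cite{AFM} shows. On $\TT^3$ let
$$P=\chi(hD)(hD_1+h^2D_2D_3),$$
and let $u$ be the indicator function of $\{0<\theta_2<\pi\}$. The zero section is isoenergetically nondegenerate, $Pu=0$, and $u$ vanishes on an open set. Yet $\|D_2^2\chi_1(hD)u\|\gtrsim h^{-3/2}$ for every cutoff $\chi_1$ equal to $1$ near $0$. So $u$ is not Lagrangian relative to $h^{-\delta}L^2$ for any $\delta<3/2$.
\end{remark}

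\end{document}
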